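\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title[Rigidity at infinity for Newton equations]
{A short proof of Bialy's rigidity theorem for Newton equations,
and its extension to dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Newton equation with a time-periodic potential on a
Riemannian torus $\T^n$. Bialy proved that if $n\ge3$ and the orbits
near infinity have no conjugate points, then the metric is flat and
the force vanishes. We give a short proof. Flatness follows, as
before, from the Burago--Ivanov theorem. The vanishing of the force
follows by averaging the second variation of the action on one
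explicit test function, with no Riccati equation, no cutoff and no
case distinction. A second test function settles the case $n=2$ and
gives the sharp growth rate for the measure of the set of orbits with
conjugate points.
\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a smooth Riemannian metric on $\T^n$, and let $u(q,t)$ be
a smooth function on $\T^n\times S^1$, where $S^1=\R/\Z$. We identify
vectors and covectors using $g$. Gradients, Hessians and Laplacians
are taken in $q$. The solutions of the Newton equation
\[
\nabla_{\dot q}\dot q=-\nabla u(q,t)
\]
are the extremals of the action
$\int\bigl(\frac12|\dot q|^2-u(q,t)\bigr)dt$. The Hamiltonian
$H=\frac12|p|^2+u$ defines a flow $\Phi_s$ on
$X=T^*\T^n\times S^1$, which advances $t$ by $s$. The flow is
complete because $\nabla u$ is bounded, and it preserves the Liouville
measure $d\mu=dp\,dq\,dt$. A dot over a function on $X$ denotes its
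derivative along the flow. In particular $\dot H=u_t$.

Let $\M\subset X$ be the union of the orbits without conjugate
points. It is a closed invariant set. Put $\N=X\setminus\M$.

\subsection*{Previous results}
Hopf \cite{Hopf} for $n=2$, and Burago and Ivanov \cite{BI} for all
$n$, proved that a Riemannian torus without conjugate points is flat.
Bialy and Polterovich \cite{BP} proved that if $\M=X$, then $g$ is
flat and $u$ does not depend on $q$. Bialy \cite[Theorem 1.1]{B}
reached the same conclusion when $n\ge3$ and
\begin{equation}\label{hyp}
\M\supset\{|p|>R\}\quad\text{for some }R>0.
\end{equation}
He noted that this is false for $n=1$. He asked whether it is true
for $n=2$, and whether \eqref{hyp} can be weakened to
$\mu(\N)<\infty$ \cite[Questions 1 and 2]{B}. I know of no other
proof of his theorem and no earlier answer to either question.

\subsection*{What is new}
The main purpose of this note is a simpler proof of Bialy's theorem.
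The proof uses \eqref{hyp} only through its consequence
$\mu(\N)<\infty$, so we state the theorem in this stronger form.

\begin{theorem}\label{A}
Let $n\ge3$ and $\mu(\N)<\infty$. Then $g$ is flat and $u$ does not
depend on $q$.
\end{theorem}

Section \ref{proofA} contains the whole proof. Its first step, the
flatness of $g$, is the rescaling argument of \cite{BP,B}. The
simplification is in the statement about $u$, which is the main part
of \cite{B}. The proof there starts from the Hopf--Green construction
of a bounded measurable solution of a matrix Riccati equation on
$\M$. It eliminates this solution using a trace inequality, the
Cauchy--Schwarz inequality and a discriminant. It then estimates two
integrals involving a stretched cutoff supported in $\M$, separately
for $n=3$, $n=4$ and $n\ge5$.

Two observations remove all of this. First, the integral inequality
that is needed comes directly from the second variation. Second, since
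$\M$ is invariant, the weight in that inequality need not vanish on
$\N$. We may therefore use an exponential weight, for which the
momentum variables factor out.

The same inequality, with another weight, gives the following result.
It is proved in Section \ref{proofB} and is not used for
Theorem \ref{A}.

\begin{theorem}\label{B}
Let $n\ge1$ and $m(r)=\mu(\N\cap\{|p|\le r\})$.
\begin{enumerate}
\item[(a)] If $g$ is not flat, then
$\liminf_{r\to\infty}m(r)/r^{n}>0$.
\item[(b)] If $g$ is flat and $\nabla u\not\equiv0$, then
$\liminf_{r\to\infty}m(r)/r^{n-1}>0$.
\end{enumerate}
Neither exponent can be increased.
\end{theorem}

Theorem \ref{B} contains the result of \cite{BP} quoted above. It
also has the following immediate consequence, which answers both of
Bialy's questions.

\begin{corollary}
Theorem \ref{A} holds for every $n\ge2$.
\end{corollary}

\subsection*{Results used}
We use two known theorems, both of which are also used in \cite{B}.

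\smallskip
\noindent\emph{Jacobi's criterion.} An extremal defined on $\R$ has no
conjugate points if and only if, on every compact time interval, the
second variation of the action is nonnegative for all variations with
fixed endpoints.

\smallskip
\noindent\emph{The Burago--Ivanov theorem} \cite{BI}. A Riemannian
metric on $\T^n$ without conjugate points is flat.

\smallskip
The latter is exactly the case $u=0$ of Bialy's theorem, so every
proof must either quote it or reprove it. We use it only to show that
$g$ is flat.

\subsection*{Sources of the ideas}
Averaging the second variation over Liouville measure goes back to
Berger and Green \cite{Green}; a weighted version for geodesic flows
appears in \cite{GZ}. The Gibbs weight $e^{-H}$, together with the
Riccati equation and a rescaling, has been used for Newton equations
all of whose orbits are free of conjugate points; see \cite{BP,BM}.
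Integrating over $\M$ and bounding the rest by the measure of $\N$ is
done for billiards and geodesic flows in \cite{Beff}. The weight in
Section \ref{proofB}, a wide cutoff with a small correction, is
modelled on trial functions for weakly bound quantum states, as in
\cite{GJ}.

\section{Proof of Theorem \ref{A}}\label{proofA}

Steps 1 and 2 are valid for every $n\ge1$.

\subsection*{Step 1: the metric is flat}
Suppose it is not. By the two theorems just quoted, some geodesic
$\gamma\colon[0,T]\to\T^n$ has a fixed-endpoint variation on which the
second variation of $\int\frac12|y'|^2ds$ is negative. This functional
is the case $\varepsilon=0$ of
\[
A_{\varepsilon,t}(y)=\int_0^T\Bigl(\tfrac12|y'(s)|^2
-\varepsilon^2u(y(s),t+\varepsilon s)\Bigr)ds .
\]
By continuous dependence of solutions on initial data and parameters,
there is a bounded open neighbourhood $U$ of $(\gamma'(0),\gamma(0))$
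with the following property. For all small $\varepsilon>0$ and all
$t\in S^1$, the second variation of $A_{\varepsilon,t}$ takes a
negative value at every extremal with initial data in $U$.

The substitution $y(s)=q(t+\varepsilon s)$ turns $A_{\varepsilon,t}(y)$
into $\varepsilon$ times the action of $q$ on $[t,t+\varepsilon T]$.
Hence
\begin{equation}\label{cone}
\N\supset\{(p/\varepsilon,q,t):(p,q)\in U,\ t\in S^1\}
\quad\text{for all small }\varepsilon>0.
\end{equation}
The set on the right has measure
$\varepsilon^{-n}\mu(U\times S^1)$. As $\varepsilon\to0$, this
contradicts $\mu(\N)<\infty$.

So $g$ is flat, and we may assume that $\T^n=\R^n/\Gamma$ for a lattice
$\Gamma$, with the Euclidean metric.

\subsection*{Step 2: averaging the second variation}

\begin{lemma}
Let $g$ be flat, and let $f$ be a smooth real function on $X$ with
$f,\dot f\in L^2(\mu)$. Then
\begin{equation}\label{key}
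\int_X f^2\Delta u\,d\mu\le n\int_X\dot f^{\,2}\,d\mu
+\|\Delta u\|_\infty\int_{\N}f^2\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Along the orbit of $z\in\M$, the second variation
$\int_0^T\bigl(|\xi'|^2-\operatorname{Hess}u(\xi,\xi)\bigr)ds$ is
nonnegative whenever $\xi(0)=\xi(T)=0$. Summing over
$\xi=he_1,\dots,he_n$, where $(e_i)$ is the standard basis, gives
\[
\int_0^T h^2\,(\Delta u)(\Phi_sz)\,ds\le n\int_0^T (h')^2\,ds
\qquad\text{for}\quad h(s)=f(\Phi_sz)\sin\frac{\pi s}{T}.
\]
Here $h'=\dot f(\Phi_sz)\sin\frac{\pi s}{T}
+\frac{\pi}{T}f(\Phi_sz)\cos\frac{\pi s}{T}$. Integrate over $z\in\M$
and apply Fubini's theorem. Since $\Phi_s$ preserves both $\M$ and
$\mu$, we may replace $\Phi_sz$ by $z$. The factors $\sin^2$, $\cos^2$
and $\sin\cos$ have means $\frac12$, $\frac12$ and $0$ on $[0,T]$, so
\[
\int_{\M}f^2\Delta u\,d\mu\le
n\int_{\M}\Bigl(\dot f^{\,2}+\frac{\pi^2}{T^2}f^2\Bigr)d\mu .
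\]
Let $T\to\infty$ and add $\int_{\N}f^2\Delta u\,d\mu$ to both sides.
\end{proof}

\subsection*{Step 3: the force vanishes}
Adding a constant to $u$, assume $u\ge0$. For $\alpha>0$ take
\[
f=e^{-\alpha H/2},\qquad\text{so that}\quad 0<f\le1,\quad
\dot f=-\tfrac{\alpha}{2}\,u_t f .
\]
In both integrals over $X$ in \eqref{key}, integration in $p$ gives
the factor $\int e^{-\alpha|p|^2/2}dp=(2\pi/\alpha)^{n/2}$. Dividing by
it, we get
\[
\int e^{-\alpha u}\Delta u\,dq\,dt\le
\frac{n\alpha^2}{4}\int u_t^2\,dq\,dt
+\Bigl(\frac{\alpha}{2\pi}\Bigr)^{n/2}\|\Delta u\|_\infty\,\mu(\N).
\]
By integration by parts, the left side equals
$\alpha\int e^{-\alpha u}|\nabla u|^2dq\,dt$. Since $n\ge3$, the right
side is $o(\alpha)$ as $\alpha\to0$. Dividing by $\alpha$ and letting
$\alpha\to0$ gives $\int|\nabla u|^2dq\,dt=0$. This proves
Theorem \ref{A}, and with it Bialy's theorem. \qed

\section{Proof of Theorem \ref{B}}\label{proofB}

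\subsection*{Part (a)}
The inclusion \eqref{cone} was derived only from the assumption that
$g$ is not flat. Choose $K$ with $|p|\le K$ on $U$, and take
$\varepsilon=K/r$. Then $m(r)\ge(r/K)^n\mu(U\times S^1)$ for all large
$r$.

\subsection*{Part (b)}
The function $\Delta u$ is not identically zero, and it has mean zero
in $q$ for each $t$. So there is a Fourier mode
\[
w(q,t)=\cos(k\cdot q+\ell t+\theta),\qquad k\ne0,
\]
on $\T^n\times S^1$ with $b:=\int w\,\Delta u\,dq\,dt>0$. Fix a smooth
$\chi\colon\R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and
vanishes outside $[-1,1]$. For $r\ge1$ and $0<\delta\le1$ put
\[
f=\varphi\,(1+\delta\psi),\qquad
\varphi=\chi(|p|/r),\qquad \psi=\chi(k\cdot p)\,w(q,t).
\]
Below, $c$ and $C$ denote positive constants independent of $r$ and
$\delta$. The function $\varphi$ is supported in $B=\{|p|\le r\}$, and
$\psi$ is supported in the slab $S=\{|k\cdot p|\le1\}$. We have
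$\mu(B)\le Cr^n$ and $\mu(B\cap S)\le Cr^{n-1}$.

Since $\dot p=-\nabla u$ is bounded, $|\dot\varphi|\le C/r$. The
derivative
\[
\dot\psi=-\chi'(k\cdot p)\,(k\cdot\nabla u)\,w
-\chi(k\cdot p)\,(k\cdot p+\ell)\sin(k\cdot q+\ell t+\theta)
\]
vanishes outside $S$, and it is bounded because $|k\cdot p|\le1$ on
$S$. Therefore
$|\dot f|\le C(r^{-1}\mathbf 1_B+\delta\mathbf 1_{B\cap S})$, and
\begin{equation}\label{cost}
\int_X\dot f^{\,2}d\mu\le C\bigl(r^{n-2}+\delta^2r^{n-1}\bigr).
\end{equation}

Next, expand
$f^2=\varphi^2+2\delta\varphi^2\psi+\delta^2\varphi^2\psi^2$ and
integrate against $\Delta u$. The first term contributes zero, because
$\varphi$ depends only on $p$. The second contributes
\[
2\delta b\int_{\R^n}\chi(|p|/r)^2\chi(k\cdot p)\,dp\ge c\,\delta r^{n-1},
\]
because the integrand is nonnegative and equals $1$ where $|p|\le r/2$
and $|k\cdot p|\le\frac12$. The third contributes at most
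$C\delta^2r^{n-1}$ in absolute value. Thus
\begin{equation}\label{gain}
\int_X f^2\Delta u\,d\mu\ge(c\delta-C\delta^2)\,r^{n-1}.
\end{equation}

Finally, $f^2\le4\cdot\mathbf 1_B$. Inserting \eqref{cost} and
\eqref{gain} into \eqref{key} gives
\[
4\|\Delta u\|_\infty\,m(r)\ge(c\delta-C\delta^2)\,r^{n-1}-Cr^{n-2}.
\]
Fix $\delta$ so small that $c\delta>C\delta^2$, divide by $r^{n-1}$,
and let $r\to\infty$. This proves (b).

\subsection*{Sharpness}
We always have $m(r)=O(r^n)$, so the exponent in (a) is optimal. For
(b), take $u=\cos2\pi q_1$ on $\R^n/\Z^n$. The quantity
$E=\frac12p_1^2+u$ is conserved. On an orbit through a point with
$|p_1|>2$ we have $E>1=\max u$, so $\dot q_1$ never vanishes. The
Jacobi equation splits into
\[
\ddot\xi_1+u_{q_1q_1}\xi_1=0,\qquad \ddot\xi_j=0\quad(j\ge2).
\]
These scalar equations have the nowhere vanishing solutions $\dot q_1$
and $1$, respectively. By Sturm's separation theorem, no nonzero
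Jacobi field vanishes twice. Hence $\N\subset\{|p_1|\le2\}$, and
$m(r)=O(r^{n-1})$. \qed

\end{document}
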